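\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title[Quenching with Bounded $u_t$]{Existence of Quenching Singularities with Bounded Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a solution of $u_t=\Delta u-u^{-p}$ with constant boundary data can reach zero in finite time while $u_t$ stays bounded. Thus the two classical definitions of quenching are not equivalent. Radial examples in a ball exist if and only if $p<1$ or $n\ge 2+\frac{4p}{p+1}+4\sqrt{\frac{p}{p+1}}$. For $p<1$ we obtain them as threshold solutions in every dimension $n\geq1$. In the second range, which includes Kawarada's equation for $n\ge7$ and the MEMS equation for $n\ge8$, we construct examples in every smooth bounded domain.
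\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain and $p>0$. The problem
\begin{equation}\label{pde}
u_t=\Delta u-u^{-p}\ \text{ in }\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad 0<u(\cdot,0)\le1
\end{equation}
arises in models of ionic conductors ($p=1$) and of electrostatic MEMS devices ($p=2$). Its solution is smooth for as long as it is positive. If the maximal existence time $T$ is finite, then $u$ is said to \emph{quench}, and comparison with the equation $m'=-m^{-p}$ gives
\[
\min_\Omega u(\cdot,t)\le\big((p+1)(T-t)\big)^{\frac1{p+1}}.
\]
Quenching is of Type I if the reverse inequality holds up to a constant factor, and of Type II if it does not.

Kawarada \cite{Kaw}, who introduced the term in 1975, defined quenching instead by the blow-up of $u_t$. Parabolic regularity shows that $u_t$ cannot blow up unless $u$ reaches zero. The converse was established by Kawarada in one dimension for $p=1$ and constant initial data. It was extended by Chan--Kwong \cite{CK}, by Acker--Kawohl \cite{AK}, and to convex domains by Deng--Levine \cite{DL}. Guo \cite{Guo} and Fila--Kawohl \cite{FK} proved Type I estimates, which imply that $u_t$ is unbounded. Guo--Souplet \cite{GS15} obtained an interior Type I estimate in general domains. These theorems concern solutions that decrease in time. To our knowledge, it has remained open whether the converse holds for general initial data.

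A counterexample has to be of Type II. The solutions with prescribed quenching profile built by Merle--Zaag \cite{MZ} and Liao--Nguyen \cite{LN} are of Type I, and we know of no earlier Type II solution of \eqref{pde}. Non-self-similar rates are known for the dead-core problem, where $-1<p<0$ and the nonlinearity is bounded \cite{GS05,GW}.

Related phenomena occur for other equations. For $u_t=\Delta u+u^q$, Herrero--Vel\'azquez \cite{HV} found Type II blow-up above the Joseph--Lundgren exponent \cite{JL}. Seki \cite{Seki} treated the endpoint, Collot \cite{Col} gave nonradial examples, and Matano--Merle \cite{MM} proved nonexistence theorems for radial solutions at smaller supercritical exponents. For mean curvature flow, Stolarski \cite{Sto} showed that some of the singularities of Vel\'azquez \cite{Vel} form with bounded velocity. Stolarski--Su \cite{SS} proved the same for certain Lagrangian neck pinches.

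\subsection{Main Results}
We say that $u$ \emph{quenches with bounded time derivative} if $T<\infty$ and $u_t$ is bounded on $\Omega\times[T/2,T)$. Restarting at time $T/2$ then gives smooth initial data for which $u_t$ is bounded throughout. Set
\[
n_*(p):=2+\frac{4p}{p+1}+4\sqrt{\frac p{p+1}}.
\]

\begin{theorem}\label{main}
Let $n\ge1$ and $p>0$. There is a radial solution of \eqref{pde} in some ball that quenches with bounded time derivative if and only if
\[
p<1\qquad\text{or}\qquad n\ge n_*(p).
\]
For $n=1$ the equivalence also holds without the word ``radial''.
\end{theorem}

The second condition reads $n\ge7$ for $p=1$ and $n\ge8$ for $p=2$, and it holds for all $p$ when $n\ge10$. The two conditions come from different mechanisms.

\begin{theorem}\label{thm sphere}
Let $0<p<1$ and $n\ge1$. In every sufficiently large ball, \eqref{pde} has a radial solution that quenches at a finite time $T$ and satisfies
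\[
|u_t|\le Cu^{\frac{1-p}2},\qquad \min_\Omega u(\cdot,t)\le C(T-t)^{\frac2{p+1}}\qquad\text{for }T/2\le t<T.
\]
\end{theorem}

To describe the second mechanism, write $r=|x|$ and
\[
\alpha:=\frac2{p+1},\qquad A:=\alpha(\alpha+n-2).
\]
For $n\ge2$, the equation has the singular steady state $U=c_*r^\alpha$, where $c_*^{-p-1}=A$. In these dimensions $n\ge n_*(p)$ is equivalent to $4pA\le(n-2)^2$. When this holds, $n\geq3$, and we let $\gamma<0$ be the larger root of $\gamma(\gamma+n-2)+pA=0$. We put
\[
\theta:=\alpha-\gamma,\qquad d:=n+2\gamma\ge2.
\]

\begin{theorem}\label{thm point}
Let $n\ge n_*(p)$, let $\Omega\subset\R^n$ be any smooth bounded domain, and let $x_0\in\Omega$. For every integer $k>\theta/\alpha$ and every $\epsilon>0$, there is a solution of \eqref{pde} that quenches with bounded time derivative, does so only at $x_0$, and satisfies
\[
(T-t)^{\frac{k\alpha}\theta+\epsilon}\le\min_\Omega u(\cdot,t)\le(T-t)^{\frac{k\alpha}\theta-\epsilon}
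\]
for $t$ near $T$. If $\Omega$ is a ball centered at $x_0$, the solution can be taken radial.
\end{theorem}

Section \ref{sec est} bounds $u_t$ under two sets of structural assumptions. Controlling a velocity at small scales through a linear parabolic equation is the technique of \cite{Sto,SS}, and Lemma \ref{persist} is a rescaling argument of that kind. In our case the limiting steady state is unstable. As a result, a large value of $u_t$ cannot die out: it forces either a rebound or a collapse of all nearby solutions. Section \ref{sec con} constructs solutions satisfying the assumptions, and Section \ref{sec obs} proves the nonexistence part of Theorem \ref{main}.

We do not decide the question for nonradial solutions when $p\ge1$ and $2\le n<n_*(p)$. This range contains the planar MEMS equation.

\section{Estimates for the Time Derivative}\label{sec est}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We use standard parabolic estimates and the following two facts about solutions of $z_t=z_{xx}+bz_x+Vz$ on a bounded interval, with $b$ smooth and $V$ bounded.

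\emph{Sturm's theorem} \cite{Ang}. Suppose $z\not\equiv0$, and that at each endpoint $z$ either always vanishes or never does. Then for positive times the number of zeros of $z(\cdot,t)$ is finite and nonincreasing, and it drops whenever a multiple zero occurs.

\emph{Harnack's inequality} \cite{AS}. If $z\ge0$ on $(-\rho,\rho)\times(-\vartheta,\sigma]$ with $\sigma\le\Lambda$, then
\[
z(x,0)\le Ce^{C|x-x'|^2/t}z(x',t)\qquad\text{for }|x|,|x'|\le\rho-1,\quad 0<t\le\sigma.
\]
Here $C$ depends only on $\rho,\vartheta,\Lambda$ and bounds for $b,V$.

\subsection{Estimates Near a Sphere}
Let $0<p<1$, so that $1<\alpha<2$. Fix $R\ge n+2$ and $I:=[R-1,R+1]$. For a radial function $u=u(r,t)$ put
\[
Y:=(ru_r-\alpha u)/R.
\]

\begin{assumption}\label{ass}
The function $u$ is a smooth radial solution of $u_t=\Delta u-u^{-p}$ for $r\in I$, on a time interval beginning at $t_0$, with $0<u\le1$. There are $C_0,e_0>0$ such that at all times:
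\begin{enumerate}
\item $u\ge1/4$ where $|r-R|\ge1/2$;
\item $|\partial_ru^{1/\alpha}|\le C_0$;
\item for $|e|\le e_0$, the function $Y+eu_t$ is negative at $R-1$, is positive at $R+1$, and has exactly one zero in $I$, which is simple.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{est sphere}
Let $t_0<T<T_1$. Suppose that $u$ satisfies Assumption \ref{ass} on $[t_0,T)$ and that $\min_Iu\to0$ as $t\to T$. Suppose also that $u$ is the limit in $C^\infty_{\rm loc}(I\times[t_0,T))$ of solutions satisfying Assumption \ref{ass} on $[t_0,T_1)$ with the same constants. Then, for $t$ near $T$,
\[
|u_t|\le Cu^{\frac{1-p}2}\ \text{ on }I,\qquad \min_Iu\le C(T-t)^\alpha.
\]
\end{theorem}

We first study an arbitrary solution satisfying Assumption \ref{ass}. The constants in the next three lemmas are uniform among such solutions. Since $\partial_r[(R/r)^\alpha u]=(R/r)^{\alpha+1}Y$, the function $(R/r)^\alpha u$ has a unique minimum on $I$, at the zero $\xi(t)$ of $Y$. Call the minimum value $\lambda(t)^\alpha$. Then $\xi$ and $\lambda$ are smooth, $\lambda^\alpha$ is comparable to $\min_Iu$, and
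\begin{equation}\label{lambda'}
\alpha\lambda^{\alpha-1}\lambda'=(R/\xi)^\alpha u_t(\xi,t).
\end{equation}
If $\lambda'\le0$, then $Y+e_0u_t\le0\le Y-e_0u_t$ at $\xi$. By item (3), the first inequality persists to the left of $\xi$ and the second to the right. Hence $u_t\le|Y|/e_0$ on $I$. The case $\lambda'\geq0$ is symmetric. Item (2) gives $|Y|\le Cu^{1-1/\alpha}$, so for $\varsigma=\pm1$,
\begin{equation}\label{onesided}
\varsigma\lambda'(t)\ge0\quad\Longrightarrow\quad\varsigma u_t(\cdot,t)\ge-Cu^{1-1/\alpha}\ \text{ on }I.
\end{equation}

Given a time $t_1$ with $\lambda_1:=\lambda(t_1)$ small and $\lambda_1^2\le t_1-t_0$, define
\begin{equation}\label{rescale}
v(x,s):=\lambda_1^{-\alpha}u\big(\xi(t_1)+\lambda_1x,\ t_1+\lambda_1^2s\big).
\end{equation}
It solves $v_s=v_{xx}+bv_x-v^{-p}$, where $b=(n-1)\lambda_1/r\le\lambda_1$.

\begin{lemma}\label{local}
There is $\vartheta\in(0,1)$ such that
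\[
v\ge c\ \text{ for }-\vartheta\le s\le0,\qquad v\le C(1+|x|+|s|^{1/2})^\alpha\ \text{ for }s\ge-\vartheta.
\]
If $\lambda_1|\lambda'(t_1)|$ is also sufficiently small, then $|\xi'(t_1)|\le C/\lambda_1$.
\end{lemma}

\begin{proof}
Let $\ell\ge\lambda(t')$ be small, so that $|\xi(t')-R|\le1/2$. The function
\[
C\big(\ell^\alpha+\ell^{\alpha-2}[(r-\xi(t'))^2+6(t-t')]\big)
\]
is a supersolution of the heat equation for $r\in I$. It dominates $u$ on $\partial I$ and, by item (2), at time $t'$. It therefore dominates $u$ afterwards. Choosing $\ell$ suitably gives
\begin{equation}\label{growth}
u(r,t)\le C\big(\lambda(t')+|r-\xi(t')|+\sqrt{t-t'}\big)^\alpha\qquad\text{for }t\ge t',
\end{equation}
a bound that is trivial when its right side is not small.

With $t'=t_1$, this is the upper bound for $s\ge0$. With $t=t_1$, it gives $\lambda_1\le C\lambda(t')+C\sqrt{t_1-t'}$, and the lower bound follows for small $\vartheta$. Thus $v_s-v_{xx}-bv_x\ge-C$ for $-\vartheta\le s\le0$. If $H=v(0,s)$ is large at such a time, then $v(\cdot,s)\ge H/2$ on $[-1,1]$ by item (2), and so $v(0,0)\ge cH-C$. Hence $H\le C$, and item (2) completes the upper bound.

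Interior estimates now bound all derivatives of $v$ at $(0,0)$. At that point $v_x=O(\lambda_1)$ and $v_s=O(\lambda_1|\lambda'|)$, so the equation gives $v_{xx}\ge c$. Differentiating $Y(\xi(t),t)=0$ proves the last assertion.
\end{proof}

The one-sided bound \eqref{onesided} yields a Harnack inequality for $u_t$.

\begin{lemma}\label{harnack}
Let $\rho\ge2$ and $0<\sigma\le\Lambda$, and let $\lambda_1$ be small depending on $\rho$. Suppose that $\lambda_1/2\le\lambda\le2\lambda_1$ on $[t_1,t_1+\sigma\lambda_1^2]$ and that $\varsigma\lambda'>0$ on $[t_1,t_1+\sigma\lambda_1^2)$. Put $z:=\varsigma v_s/\lambda_1$. Then there is a solution $Z\ge0$ of
\begin{equation}\label{lin}
Z_s=Z_{xx}+bZ_x+pv^{-p-1}Z\qquad\text{on }(-\rho,\rho)\times(-\vartheta,\sigma]
\end{equation}
with $|z-Z|\le C$ for $0\le s\le\sigma$. Consequently,
\begin{equation}\label{harn}
|z(x,0)|\le Ce^{C|x-x'|^2/\sigma}\big(z(x',\sigma)+C\big)\qquad\text{for }|x|,|x'|\le\rho-1.
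\end{equation}
The constants depend on $\rho$ and $\Lambda$.
\end{lemma}

\begin{proof}
On this cylinder $c\le v\le C$, and $z$ solves \eqref{lin}. Let $s_0\in[-\vartheta,0)$ be minimal such that $\varsigma\lambda'>0$ for $s_0<s<\sigma$. By \eqref{onesided}, there is $C_1$ with $z\ge-C_1$ for $s\ge s_0$. If $s_0>-\vartheta$, then $\lambda'=0$ at $s_0$, and so $|z(\cdot,s_0)|\le C_1$ as well.

For $s\ge s_0$, let $Z$ solve \eqref{lin} with values $(z-C_1)^+$ on the parabolic boundary. If $s_0>-\vartheta$, its initial values vanish, and we extend it by zero to earlier times. Since $|z-Z|\le2C_1$ on that parabolic boundary, the maximum principle gives $|z-Z|\le C$ for $s\geq s_0$. Harnack's inequality for $Z$ implies \eqref{harn}.
\end{proof}

The next lemma is where the instability of the one-dimensional steady state enters.

\begin{lemma}\label{persist}
There are $K>1$ and $\lambda_0>0$ with the following property. If $|\lambda'(t_1)|\ge K$ and $\lambda(t)\le\min\{\lambda_0,\sqrt{t-t_0}\}$ on $[t_1,t_2]$, then $|\lambda'|>1$ on $[t_1,t_2]$.
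\end{lemma}

\begin{proof}
If not, there is a counterexample with $K=i$ and $\lambda_0=i^{-2}$ for every $i\geq2$. After shrinking the time intervals,
\[
|\lambda'(t_1)|=i,\qquad|\lambda'(t_2)|=1,\qquad1\le|\lambda'|\le i\ \text{ on }[t_1,t_2].
\]
We may assume that the sign $\varsigma$ of $\lambda'$ does not depend on $i$. Define $v_i$ and $z_i$ as above. Let $[0,\sigma_i]$ be the rescaled interval and $X_i(s)$ the rescaled position of $\xi$.

Since $i\lambda_1\to0$, we have $\lambda/\lambda_1\to1$ on bounded subintervals of $[0,\sigma_i]$. On these, Lemma \ref{local} gives $|X_i'|\le C$, and \eqref{lambda'} shows that $z_i(X_i(s),s)$ is comparable to $|\lambda'|$. If $\sigma_i$ were bounded along a subsequence, \eqref{harn} would give
\[
ci\le z_i(0,0)\le C\big(z_i(X_i(\sigma_i),\sigma_i)+C\big)\le C,
\]
which is absurd. Hence $\sigma_i\to\infty$.

Along a subsequence, $v_i$ converges locally smoothly to a positive solution $v$ of $v_s=v_{xx}-v^{-p}$ on $\R\times[0,\infty)$, and $X_i\to X$ locally uniformly. By \eqref{onesided}, $\varsigma v_s\ge0$. Moreover $v_s=v_x=0$ at $(X(s),s)$ for every $s$. The strong maximum principle gives $v_s\equiv0$. Thus $v_{xx}=v^{-p}>0$, and $X\equiv0$.

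The potential $pv^{-p-1}$ is positive. Testing with $(1-|x|/(\rho-1))^+$ shows that, for some large $\rho$, the operator $\partial_x^2+pv^{-p-1}$ has a positive top Dirichlet eigenvalue $\mu_0$ on $(-\rho+1,\rho-1)$. By \eqref{harn} with $\sigma=1$, we have $z_i(\cdot,1)\ge ci$ on this interval for large $i$.

Now fix $\Lambda>1$ and take $Z_i$ from Lemma \ref{harnack} with $\sigma=\Lambda$. Comparing $Z_i/i$ with the solution of the Dirichlet problem from time $1$ onward gives
\[
\liminf_{i\to\infty}\ i^{-1}z_i(X_i(\Lambda),\Lambda)\ge ce^{\mu_0\Lambda}.
\]
The left side is at most $C$, and neither $c$ nor $C$ depends on $\Lambda$. For large $\Lambda$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est sphere}]
Let $t_1$ be close to $T$. If $\lambda'(t_1)>K$, then Lemma \ref{persist} gives $\lambda'>1$ on $[t_1,T)$, contradicting $\lambda\to0$. If $\lambda'(t_1)<-K$, then one of the approximating solutions satisfies
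\[
\lambda'(t_1)<-K,\qquad\lambda(t_1)<\min\{\lambda_0,\sqrt{t_1-t_0},T_1-T\}.
\]
For that solution Lemma \ref{persist} gives $\lambda'<-1$ on $[t_1,T_1)$, so its $\lambda$ vanishes before $T_1$. This is also impossible. Therefore $|\lambda'|\le K$ near $T$, and $\lambda\le K(T-t)$.

It follows that, for $t_1$ near $T$, the interval $[t_1,t_1+\lambda_1^2]$ ends before $T$ and $\lambda_1/2\le\lambda\le2\lambda_1$ on it. We claim that
\begin{equation}\label{core}
|u_t(r,t_1)|\le C\lambda_1^{\alpha-1}\qquad\text{for }|r-\xi(t_1)|\le\lambda_1.
\end{equation}
If $\lambda'(t_1)=0$, this follows from \eqref{onesided}. If $\lambda'$ first vanishes at a rescaled time $\sigma\in(0,1]$, then $|z(x,\sigma)|\le C$ for $|x|\le1$ by \eqref{onesided}, and we apply \eqref{harn} with $x'=x$. Otherwise we apply \eqref{harn} with $\sigma=1$ and with $x'$ the rescaled position of $\xi$ at that time. There $|x'|\le C$ by Lemma \ref{local} and $|z(x',1)|\le CK$ by \eqref{lambda'}. This proves \eqref{core}.

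By \eqref{core}, $v_{xx}=v^{-p}+O(\lambda_1)\ge c$ on $[-1,1]\times\{0\}$, while $v_x(0,0)=O(\lambda_1)$. Hence $\pm Y\ge c\lambda_1^{\alpha-1}$ at $r=\xi(t_1)\pm\lambda_1$. At these two points $\pm Y>e|u_t|$ for some fixed $e\in(0,e_0]$. By item (3), $e|u_t|\le|Y|$ wherever $|r-\xi(t_1)|\ge\lambda_1$. Together with \eqref{core}, this gives $|u_t|\le Cu^{1-1/\alpha}=Cu^{(1-p)/2}$.
\end{proof}

\subsection{Estimates Near a Point}
Let $n\ge n_*(p)$. From now on $s:=T-t$ and $y:=x/\sqrt s$. The operator $\Delta_\gamma:=\Delta+2\gamma r^{-2}x\cdot\nabla$ satisfies
\begin{equation}\label{conj}
(\Delta+pAr^{-2})(r^\gamma w)=r^\gamma\Delta_\gamma w,
\end{equation}
and its radial part is $\partial_r^2+\frac{d-1}r\partial_r$. For $m\ge0$ and $y_1^2\le2d/(2m+1)$, the function $B_m:=s^m(2-|y|^2/y_1^2)$ obeys
\begin{equation}\label{barrier}
(\partial_t-\Delta_\gamma)B_m\ge s^{m-1}\big(-2m+2dy_1^{-2}-1\big)\ge0\qquad\text{for }0<|y|\le y_1.
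\end{equation}

\begin{proposition}\label{est point}
Let $\kappa>\max\{\theta,2\}$, $\mu>1/2$, $y_1^2\le2d/(\kappa+1)$ and $y_1\sqrt T\le r_0/2$. Suppose that a solution of $u_t=\Delta u-u^{-p}$ on $\{r\le r_0\}\times(0,T)$ satisfies
\begin{enumerate}
\item $u\ge U/2$ everywhere, and $u\ge U$ for $|y|\le y_1$;
\item $|u-U|\le Cr^\gamma(r^2+s)^{\kappa/2}$;
\item $u\ge cs^{\mu\alpha}$.
\end{enumerate}
If $\kappa/2-1+\gamma\mu\ge0$, then $u_t$ is bounded on $\{r\le r_0/2\}\times[T/2,T)$.
\end{proposition}

\begin{proof}
Consider first a point with $y_1\sqrt s\le r\le r_0/2$ and $t\geq T/2$. On the backward parabolic cylinder of radius $cr$ about it, $u/U$ is bounded above and below and $|u-U|\le Cr^{\kappa+\gamma}$. Scaled interior estimates for the equation of $u-U$ give $|u_t|\le Cr^{\kappa+\gamma-2}$. The exponent is positive because $\mu>1/2$ and $\gamma<0$.

For $|y|\le y_1$, the function $u_t$ solves the heat equation with potential $0<pu^{-p-1}\le pAr^{-2}$. By \eqref{conj} and \eqref{barrier}, $r^\gamma B_{\kappa/2-1}$ is a supersolution, and it is infinite at $r=0$. A multiple of it dominates $|u_t|$ at $t=T/2$ and on $|y|=y_1$. Hence
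\begin{equation}\label{utinner}
|u_t|\le Cs^{\kappa/2-1}r^\gamma\qquad\text{for }|y|\le y_1.
\end{equation}

Put $\ell=s^\mu$, which is much smaller than $\sqrt s$ for $t$ near $T$. By (3), the potential is at most $C\ell^{-2}$ on the backward cylinder of radius $2\ell$ about $(0,t)$. The local maximum principle bounds $|u_t(\cdot,t)|$ on $\{r\le\ell\}$ by a multiple of its average over that cylinder. As $r^\gamma$ is locally integrable, \eqref{utinner} yields $|u_t|\le Cs^{\kappa/2-1}\ell^\gamma\le C$ for all $|y|\le y_1$.
\end{proof}

\section{Constructions}\label{sec con}

We now produce solutions to which the estimates of Section \ref{sec est} apply.

\subsection{Quenching Near a Sphere}
Let $0<p<1$ and $\Omega=\{r<R+2\}$ with $R\ge n+2$. We use a threshold argument, as in Ni--Sacks--Tavantzis \cite{NST}.

Fix a smooth even function $\phi_1:\R\to[1/2,1]$ with
\begin{equation}\label{well}
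\phi_1''(0)>0,\qquad\phi_1'>0\text{ on }(0,1],\qquad\phi_1=1\text{ on }[2,\infty).
\end{equation}
Given $\varepsilon\in(0,1/8)$, let $\phi_0:\R\to(0,1]$ be a smooth even function that also satisfies \eqref{well} and agrees with $\phi_1$ outside $(-\varepsilon,\varepsilon)$. For $\beta\in[0,1]$, put $\phi_\beta=(1-\beta)\phi_0+\beta\phi_1$. Let $u^\beta$ solve \eqref{pde} with initial data $\phi_\beta(r-R)$, and let $T_\beta$ be its existence time. The gradient bound below is a version of an estimate of Phillips \cite{Phi}.

\begin{lemma}\label{uniform}
There are $\delta,c,C>0$, independent of $\varepsilon,\phi_0,\beta,R$, such that $T_1>\delta$ and $u=u^\beta$ satisfies the following for $0<t<\min\{T_\beta,\delta\}$:
\begin{enumerate}
\item $u\ge c(|r-R|-\varepsilon)$ on $I$, and $u\ge1/4$ for $|r-R|\ge1/2$;
\item $c\le\pm u_r\le C$ and $|u_t|\le C$ at $r=R\pm1$;
\item $|\partial_ru^{1/\alpha}|\le Ct^{-1/2}$ on $I$.
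\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nondecreasing $g:[0,\infty)\to[0,1/2]$, smooth on $(0,\infty)$, with $g(x)=x+C_1x^{2-p}$ near $0$ and $g=1/2$ on $[1/4,\infty)$. If $C_1$ is large, then $\frac12(g''-g')\ge(g/2)^{-p}$ near $0$. It follows that, for $M$ large,
\[
(1-Mt)\,g(|r-R|-\varepsilon)
\]
is a subsolution on $\{|r-R|>\varepsilon\}$ for $t\le1/(2M)$. Comparison gives (1). Near $r=R\pm1$ the solution is thus bounded below and has fixed smooth initial data. Interior estimates give (2) for small $\delta<1$. Since $\phi_1\ge1/2$, we also have $T_1>\delta$ for small $\delta$.

For (3), put $f=u^{-p}$, $F=u^{1-p}/(1-p)$ and $N=N_0/t$, and consider $Q=\frac12u_r^2-NF$. Then
\[
Q_t-\Delta Q=-|D^2u|^2+Nf^2-p(N-1)u^{-p-1}u_r^2+N^2F/N_0.
\]
Take $N_0>2/(1-p)$ so large that $Q\le0$ on $\partial I$. Clearly $Q<0$ for $t$ near $0$. At a positive interior maximum we would have $u_r\ne0$, hence $u_{rr}=Nf$. Since $f\ge1$ and $F\le1/(1-p)$, the right side would be negative there, which is impossible. So $Q\le0$, and (3) follows.
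\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sphere}]
We first show that the existence time has a gap. By Lemma \ref{uniform}(1) and (3), for $\delta/2\le t<\min\{T_\beta,\delta\}$ and $|r-R|\le2\varepsilon$,
\[
(u^\beta)^{1/\alpha}\ge(c\varepsilon)^{1/\alpha}-C\delta^{-1/2}\varepsilon.
\]
As $\alpha>1$, we can fix $\varepsilon$ so small that the right side is positive. Then $u^\beta$ is bounded below on all of $\Omega$ at these times, so
\begin{equation}\label{gap}
T_\beta\le\delta/2\qquad\text{or}\qquad T_\beta>\delta.
\end{equation}

Next, let $\chi\ge0$ be smooth with integral $1$ and support in $(-\varepsilon/2,\varepsilon/2)$. Integration by parts and Jensen's inequality show that $J(t)=\int u^0\chi(r-R)\,dr$ satisfies $J'\le C_\varepsilon-J^{-p}$. Fix $\phi_0$ so small on $(-\varepsilon/2,\varepsilon/2)$ that this forces $T_0\le\delta/2$ for every $R$.

To verify Assumption \ref{ass}(3), note that invariance under scaling and time translation makes
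\[
Y^e:=\frac{ru_r-\alpha u+2tu_t}R+eu_t,\qquad u=u^\beta,
\]
a solution of the linearized equation for each constant $e$. As $R\to\infty$ and $e\to0$, its initial values on $I$ approach $\phi_\beta'(r-R)$ in $C^1$, uniformly in $\beta$. Hence there is $e_0>0$ such that, for $|e|\le2e_0$ and all large $R$, the function $Y^e(\cdot,0)$ has exactly one zero in $I$, which is simple. By Lemma \ref{uniform}(2), we may also arrange that $\pm Y^e>0$ at $R\pm1$ for $t<\min\{T_\beta,\delta\}$. By Sturm's theorem, $Y^e$ has exactly one zero at all these times, and it is simple. Finally, $Y+eu_t=Y^{e-2t/R}$, and $2\delta/R\le e_0$ for large $R$. This gives item (3).

The set $\{\beta:T_\beta>\delta\}$ is open in $[0,1]$, and it contains $1$ but not $0$. Let $\beta_*$ be its infimum. By \eqref{gap}, $T:=T_{\beta_*}\le\delta/2$. By continuous dependence, $u^{\beta_*}$ is a limit of solutions $u^\beta$ with $T_\beta>\delta$. These satisfy Assumption \ref{ass} on $[T/2,\delta)$, and $u^{\beta_*}$ satisfies it on $[T/2,T)$, all with the same constants. Theorem \ref{est sphere} gives the required bounds on $I$. Elsewhere they follow from Lemma \ref{uniform}(1) and parabolic regularity.
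\end{proof}

\subsection{Quenching at a Point}
Let $n\ge n_*(p)$ and $x_0=0$. As in Herrero--Vel\'azquez \cite{HV}, we perturb $U$ by a decaying eigenmode and remove the slower modes by a degree argument. We control the error with the Feynman--Kac formula. This needs no symmetry and also covers the endpoint $d=2$.

Put $w:=r^{-\gamma}(u-U)$ and $\eta:=u/U-1=w/(c_*r^\theta)$. By \eqref{conj},
\begin{equation}\label{weq}
w_t=\Delta_\gamma w-\frac{G(\eta)}{r^2}w,\qquad G(\eta):=A\Big(p-\frac{1-(1+\eta)^{-p}}\eta\Big).
\end{equation}
Here $G\ge0$ for $\eta\ge0$, and $|G|\le C_G\min\{1,|\eta|\}$ for $\eta\ge-1/2$.

In the variables $y$ and $\tau:=-\log s$, the linear part of \eqref{weq} becomes $\partial_\tau-\cL$, where $\cL:=\Delta_\gamma-\frac12y\cdot\nabla$. The space $\cH:=L^2(\R^n,|y|^{2\gamma}e^{-|y|^2/4}dy)$ has an orthogonal basis of eigenfunctions
\[
|y|^{\omega_l}L_j^{(\omega_l+d/2-1)}(|y|^2/4)\,S_l(y/|y|)\qquad(j,l\ge0)
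\]
of $-\cL$, with eigenvalues $j+\omega_l/2$. Here $L_j^{(\cdot)}$ is a Laguerre polynomial, $S_l$ is a spherical harmonic of degree $l$, and $\omega_l\ge0$ solves $\omega(\omega+d-2)=l(l+n-2)$.

Because $d\ge2$, the diffusion generated by $\cL$ on $\R^n\setminus\{0\}$ never reaches the origin, and it does not explode. By It\^o's formula, its transition semigroup $e^{h\cL}$ is diagonal in this basis, and hence of trace class. Write $K_h$ for its symmetric kernel, which is smooth away from the origin.

Fix $k>\theta/\alpha$, so that $k\geq2$ and $2k>\theta$. Let $\varphi$ be the radial unit eigenfunction with eigenvalue $k$ and $\varphi(0)>0$. Let $\varphi_1,\dots,\varphi_N$ be the other normalized basis elements with eigenvalues $k_i\le k$. Call $i$ \emph{resonant} if $k_i=k$. In that case $\omega_l$ is a positive even integer, so $\varphi_i=O(|y|^2)$ at the origin. For the radial version of Theorem \ref{thm point}, use only radial functions in all that follows.

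We choose constants in the following order. Take $\nu\in(0,1)$ so small that $\kappa:=2(k-\nu)$ and $\mu:=(k+\nu)/(\theta-\nu)$ satisfy
\begin{equation}\label{nu}
\frac\kappa2-1+\gamma\mu>0,\qquad3\nu<\frac{\kappa-\theta}{2+2\theta},\qquad\nu<\min\Big\{|\gamma|,\frac k\theta-\frac12\Big\}.
\end{equation}
This is possible because the first expression tends to $k\alpha/\theta-1$ as $\nu\to0$. Choose $y_1>0$ with $y_1^2\le2d/(\kappa+1)$ and $\varphi\ge\varphi(0)/2$ on $\{|y|\le y_1\}$. Put
\[
M:=\kappa(\kappa+d-2)+C_G,\qquad y_2:=y_1+\sqrt{2M},\qquad E:=\{y_1\le|y|\le y_2\}.
\]
We then choose $\sigma$, $r_0$ and finally $T=e^{-\tau_0}$ small. Below, $o(1)$ denotes a quantity that tends to zero as $T\to0$, uniformly in time and in the parameter $\zeta$.

Let $\overline U\le1$ equal $U$ on $\{r\le2r_0\}\subset\Omega$, be smooth and positive on $\overline\Omega\setminus\{0\}$, and equal $1$ on $\partial\Omega$. Let $\chi$ be a radial cutoff supported in $\{r<1\}$ and equal to $1$ on $\{r\le1/2\}$. For $\zeta\in\R^N$ with $|\zeta|\le2\sigma$, put
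\[
\psi:=\varphi+\sum_{k_i<k}\zeta_i\varphi_i+T^{2\nu}\sum_{k_i=k}\zeta_i\varphi_i.
\]
Then $|\psi|\le C(1+|y|)^{2k}$. For small $\sigma$, also $\psi\ge\varphi(0)/4$ on $\{|y|\le y_1\}$. Let $u$ solve \eqref{pde} with
\begin{equation}\label{data}
u(x,0)=\overline U+T^k\psi\big(x/\sqrt T\big)\,\chi\big(x/T^{1/4}\big)\max\{r,\ell_0\}^\gamma,\qquad\ell_0:=T^{k/\theta}.
\end{equation}

Define $W(y,\tau):=\chi(x/r_0)w(x,t)$ and $a(\tau):=\langle W,\varphi\rangle$. Let $W^\perp$ be the projection of $W$ onto the eigenvalues greater than $k$. Define $q(\tau)\in\R^N$ by
\[
q_i:=\langle W,\varphi_i\rangle/a\ \text{ if }k_i<k,\qquad q_i:=e^{(k+2\nu)\tau}\langle W,\varphi_i\rangle\ \text{ if }k_i=k.
\]

\begin{definition}
A time $\tau_1\ge\tau_0$ is \emph{admissible} if the solution exists on $[\tau_0,\tau_1]$ and satisfies there:
\begin{enumerate}
\item[(A1)] $e^{-(k+\nu)\tau}<a<e^{-(k-\nu)\tau}$;
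\item[(A2)] $\|W^\perp\|_\cH<\sigma a$;
\item[(A3)] $\sup_E|W/a-\varphi|<\varphi(0)/4$;
\item[(A4)] $u>\overline U/2$ on $\overline\Omega$;
\item[(A5)] $|q|<3\sigma$.
\end{enumerate}
\end{definition}

We have $|W(\tau_0)|\le T^k|\psi|$, and $W(\tau_0)=T^k\psi$ for $T^{k/\theta-1/2}\le|y|\le T^{-1/4}/2$. Using the last condition in \eqref{nu} for the resonant indices, we get $q(\tau_0)=\zeta+o(1)$. Also $\eta(\cdot,0)>0$ for $|y|\le y_1$, and $\eta(\cdot,0)=o(1)$ on the rest of $\{r\le r_0\}$. So for small $T$ the data \eqref{data} take values in $(0,1]$, and $\tau_0$ is admissible.

\begin{lemma}\label{pointwise}
At admissible times, conditions (1)--(3) of Proposition \ref{est point} hold with constants independent of $T$ and $\zeta$. Moreover $u\ge\frac34\overline U$ on $\overline\Omega$, and $|\nabla u|\le C$ for $r_0/2\le r\le r_0$.
\end{lemma}

\begin{proof}
\emph{The exterior region.} For $r\ge r_0/4$, (A4) gives $|(\partial_t-\Delta)(u-\overline U)|\le C$. There $u-\overline U$ vanishes initially and on $\partial\Omega$. The barrier $Ct+\chi(2x/r_0)$ shows that $|u-\overline U|\le CT$ for $r\ge r_0/2$. Interior estimates give the gradient bound.

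\emph{The region $|y|\geq y_1$.} On $E$, (A1) and (A3) give $|w|\le Cr^\kappa$. For $|y|\ge y_2$, the function $\overline w:=r^\kappa-Msr^{\kappa-2}$ lies between $r^\kappa/2$ and $r^\kappa$ and satisfies
\[
(\partial_t-\Delta_\gamma-C_Gr^{-2})\overline w\ge0.
\]
Initially $|w|\le Cr^{2k}$ in this region, and $|w|\le r_0^\kappa$ on $\{r=r_0\}$ for small $T$. Hence $|w|\le Cr^\kappa$ for $y_1\sqrt s\le r\le r_0$, with $C$ independent of $r_0$. Since $\kappa>\theta$, we can fix $r_0$ so small that $|\eta|\le1/4$ there.

\emph{The region $|y|\le y_1$.} On $\{|y|=y_1\}$ we have $w\ge\frac14\varphi(0)s^{k+\nu}$. Since $u>U$ initially and near $r=0$, comparison gives $u\ge U$. Thus $G(\eta)\ge0$, and $w$ is a subsolution of $\partial_t-\Delta_\gamma$ that vanishes at $r=0$. By \eqref{barrier}, $w\le CB_{\kappa/2}$. This proves (1), (2) and $u\geq\frac34\overline U$.

\emph{The lower bound.} Fix an admissible time $t_1$ and put $\ell:=(T-t_1)^\mu$, so that $2\ell\le\ell_0$. Choose $\eta_0\in(0,\varphi(0)/4]$ with $G\le\nu^2$ on $[0,\eta_0/c_*]$. Since $\Delta_\gamma r^\nu\ge\nu^2r^{\nu-2}$, the function
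\[
\underline w:=\eta_0\ell^{\theta-\nu}(r^\nu-\ell^\nu)
\]
is a stationary subsolution of \eqref{weq} for $r\ge\ell$. For $\ell\le r\le1$ it satisfies
\[
\underline w\le\eta_0(T-t_1)^{k+\nu},\qquad r^\gamma\underline w\le\eta_0\ell^\alpha.
\]
By these bounds and \eqref{data}, $w\ge\underline w$ on the parabolic boundary of $\{\ell\le r\le y_1\sqrt s,\ t\le t_1\}$, and hence inside. In particular $u-U\ge c\ell^\alpha$ on $\{r=2\ell\}$ for $t\le t_1$.

In the punctured ball $\{0<r<2\ell\}$, the function $u-U$ is a nonnegative supersolution of the heat equation, and it is initially at least $c\ell^\alpha$. The puncture does not affect the minimum principle, since one may add a small multiple of $r^{2-n}$. So $u\ge c\ell^\alpha$ in this ball. Outside it, $u\ge U/2\geq c\ell^\alpha$. This proves (3).
\end{proof}

To treat all times alike, we set $W(\tau):=T^ke^{(\tau-\tau_0)\cL}\psi$ for $\tau_0-2\le\tau<\tau_0$. At these auxiliary times $a=e^{-k\tau}$, $W^\perp=0$ and $q_i=e^{m_i(\tau-\tau_0)}\zeta_i$. Here $m_i:=2\nu$ for resonant $i$ and $m_i:=k-k_i$ otherwise, so $0<m_i\le k$. Write $\|g\|_*:=\|g\|_\cH+\sup_E|g|$.

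\begin{lemma}\label{step}
Suppose $1\le h\le2$, $\tau\ge\tau_0-2$, and $\tau+h$ is admissible or less than $\tau_0$. Then
\begin{equation}\label{stepeq}
\|W(\tau+h)-e^{h\cL}W(\tau)\|_*=o(1)\,a(\tau),\qquad q_i(\tau+h)=e^{m_ih}q_i(\tau)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>\tau_0$ we have
\[
W_\tau=\cL W-PW+f,\qquad P:=G(\eta)|y|^{-2}\mathbf 1_{\{r<r_0\}},
\]
where $f$ comes from the cutoff. By Lemma \ref{pointwise}, $f$ is bounded and supported in $\{|y|\ge r_0e^{\tau/2}/2\}$. Thus $|f|\le Cs^{k+1}|y|^{2k+2}$. The same lemma shows that $P\ge0$ for $|y|\le y_1$ and that
\begin{equation}\label{Pbound}
|P|\le C|y|^{-2}\min\big\{1,\ s^{\frac{\kappa-\theta}2}|y|^{-\theta}(1+|y|)^\kappa\big\}.
\end{equation}
So, given $\delta\in(0,y_1)$, for small $T$ we have $P\ge-\delta$ everywhere and $P\le\delta$ for $|y|\ge\delta$.

Let $K_h^\delta$ be the Dirichlet kernel of $\cL$ on $\{\delta<|y|<1/\delta\}$, extended by zero. Let $D_h^\delta$ be the operator with the nonnegative kernel $e^{\delta h}K_h-e^{-\delta h}K_h^\delta$. The function $W$ is bounded, so the Feynman--Kac formula applies. Its weight $\exp(-\int P)$ lies in $[0,e^{\delta h}]$, and it is at least $e^{-\delta h}$ on paths that stay in the annulus. Hence, for $\tau\ge\tau_0$ and $0\le h\le2$,
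\begin{equation}\label{FK}
|W(\tau+h)-e^{h\cL}W(\tau)|\le D_h^\delta|W(\tau)|+Ce^{-(k+1)\tau}(1+|y|)^{2k+2}.
\end{equation}

Since the diffusion avoids the origin, $K_h^\delta$ increases to $K_h$ as $\delta\to0$. Moreover,
\[
\|K_h(y,\cdot)-K_h^\delta(y,\cdot)\|_\cH^2\le K_{2h}(y,y)-K_{2h}^\delta(y,y).
\]
By Dini's theorem and the finiteness of the trace, the right side tends to zero uniformly on $E$ and in the weighted $L^1$ norm. Both limits are uniform for $1\le h\le2$. Thus the norm of $D_h^\delta$ from $\cH$ to $\|\cdot\|_*$ tends to zero. Since $\|W\|_\cH\le Ca$ and $e^{-(k+1)\tau}=o(1)a$, this proves the first estimate in \eqref{stepeq} for $\tau\ge\tau_0$.

Suppose next that $\tau<\tau_0\le\tau+h$, and put $h'=\tau+h-\tau_0$ and $g=(1+|y|)^{2k}$. We apply \eqref{FK} from time $\tau_0$. As $W(\tau_0)=T^k\psi$ on the annulus, the error in \eqref{stepeq} is at most $CT^kD_{h'}^\delta g$ plus the last term of \eqref{FK}. Let $\pi_\delta(y)$ be the probability that the diffusion started at $y$ leaves the annulus by time $2$. By the Cauchy--Schwarz inequality,
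\[
D_{h'}^\delta g\le C(\delta+\pi_\delta^{1/2})g\qquad\text{for }0\le h'\le2.
\]
Since $\pi_\delta\to0$ locally uniformly on $\R^n\setminus\{0\}$, the first estimate holds in this case too.

For nonresonant $i$, the second estimate follows from the first. For resonant $i$ and $\tau>\tau_0$, we use
\[
\frac d{d\tau}\langle W,\varphi_i\rangle=-k\langle W,\varphi_i\rangle+\langle f-PW,\varphi_i\rangle.
\]
No boundary term arises at the origin, where $W=O(|y|^{-\gamma})$ and $\nabla W=O(|y|^{-\gamma-1})$. In \eqref{Pbound} we use $\min\{1,X\}\le X^{1/(1+\theta)}$. Together with $|W|\le Cs^{k-\nu}(1+|y|)^\kappa$, $\varphi_i=O(|y|^2)$ and \eqref{nu}, this gives
\[
|\langle PW,\varphi_i\rangle|\le Cs^{k-\nu+\frac{\kappa-\theta}{2+2\theta}}=o(1)s^{k+2\nu}.
\]
By the Gaussian weight, $\langle f,\varphi_i\rangle$ is smaller than any power of $s$. Therefore $q_i'=2\nu q_i+o(1)$. The jump of $q_i$ at $\tau_0$ is $o(1)$, and the estimate follows.
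\end{proof}

\begin{proposition}\label{shoot}
If $T$ is small, there is a $\zeta$ for which every $\tau\ge\tau_0$ is admissible.
\end{proposition}

\begin{proof}
We first show that only (A5) can fail. At admissible times, Lemma \ref{step} gives $a(\tau)=(e^{-k}+o(1))a(\tau-1)$. By iteration, $|\log a+k\tau|\le\nu\tau/2$, which improves (A1). If $k+g_0$ is the smallest eigenvalue above $k$, the lemma also gives
\[
\|W^\perp\|_\cH/a\le e^{-g_0}\sigma+o(1),\qquad\sup_E|W/a-\varphi|\le C\sigma+o(1).
\]
The second bound uses that $e^{\cL}:\cH\to L^\infty(E)$ is bounded, and its constant does not depend on $\sigma$, $r_0$ or $T$. For small $\sigma$, these bounds improve (A2) and (A3). Lemma \ref{pointwise} improves (A4) and prevents quenching at any finite $\tau$. So if the admissible times have a finite supremum, then $|q|=3\sigma$ at that time.

Suppose this happens for every $\zeta$. Let $\mathcal I(\zeta)$ be the set of admissible $\tau$ such that $|q(\tau')|>\sigma$ for some $\tau'\in[\tau_0,\tau]$. It is a nonempty interval.

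We claim that $q\ne0$ on $\mathcal I(\zeta)$. If $|q(\tau')|>\sigma$, then $|q(\tau'-1)|\ge\sigma_1:=e^{-k}\sigma/2$ by \eqref{stepeq}. Since every $m_i$ is positive, \eqref{stepeq} also shows that $|q(\tau)|\ge\sigma_1$ implies $|q(\tau+h)|\ge\sigma_1$ for $1\le h\le2$. Every admissible time $\tau\geq\tau'$ is reached from $\tau'-1$ by such steps. This proves the claim.

By continuous dependence, $\{(\zeta,\tau):\tau\in\mathcal I(\zeta)\}$ is relatively open in $\{|\zeta|\le2\sigma\}\times[\tau_0,\infty)$. A partition of unity therefore gives a continuous selection $\tau(\zeta)\in\mathcal I(\zeta)$. The map $\zeta\mapsto q(\tau(\zeta))$ is continuous and has no zero on the closed ball.

If $|\zeta|=2\sigma$, then $[\tau_0,\tau(\zeta)]\subset\mathcal I(\zeta)$. On the boundary sphere, our map is thus homotopic in $\R^N\setminus\{0\}$ to $q(\tau_0)=\zeta+o(1)$. It has degree one, and so it must vanish somewhere in the ball. This is a contradiction.
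\end{proof}

\begin{proof}[Proof of Theorem \ref{thm point}]
Take $\zeta$ from Proposition \ref{shoot}. By Lemma \ref{pointwise} and \eqref{nu}, Proposition \ref{est point} bounds $u_t$ for $r\le r_0/2$ and $t\ge T/2$. Elsewhere $u_t$ is bounded by (A4) and parabolic regularity. By (A4), $u$ can vanish only at the origin.

Put $\ell=s^{\kappa/(2\theta)}$, which is much smaller than $\sqrt s$. On the backward cylinder of radius $\ell$ about $(0,t)$, we have $u\le U+Cs^{\kappa/2}r^\gamma$. Since $u$ is a subsolution of the heat equation, the mean value inequality gives $u(0,t)\le C\ell^\alpha$. Hence
\[
cs^{\mu\alpha}\le\min_\Omega u(\cdot,t)\le Cs^{(k-\nu)\alpha/\theta}.
\]
Thus $u$ quenches at time $T$. Both exponents tend to $k\alpha/\theta$ as $\nu\to0$, which gives the stated rate.
\end{proof}

\section{Obstructions}\label{sec obs}

It remains to prove that $u_t$ blows up in the complementary range. The first case below is an elementary energy computation (compare \cite{CK}). The second uses the intersection argument of Matano--Merle \cite{MM} and the oscillation phenomenon of Joseph--Lundgren \cite{JL}, whose proof we include.

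\begin{lemma}\label{osc}
Let $2\le n<n_*(p)$, and let $V$ be the smooth radial solution of $\Delta V=V^{-p}$ on $\R^n$ with $V(0)=1$. Then $V-U$ changes sign infinitely often.
\end{lemma}

\begin{proof}
As a function of $\varrho=\log r$, the quantity $\eta=V/U-1$ solves
\[
\eta''+b\eta'+A\Phi(\eta)=0,\qquad b=n-2+2\alpha>0,\quad\Phi(\eta)=1+\eta-(1+\eta)^{-p}.
\]
Its zeros are simple, and the assumption on $n$ says that $b^2<4A(1+p)$. By Sturm comparison, $\eta$ oscillates provided that $\liminf_{\varrho\to\infty}\Phi(\eta)/\eta\ge1+p$. If $\eta$ is eventually negative, this inequality holds by the concavity of $\Phi$.

If $\eta$ is eventually positive, then $e^{b\varrho}\eta'$ eventually decreases, so $\eta$ has a limit in $[0,\infty]$. A nonzero limit would give $\eta'+b\eta\to-\infty$ and hence $\eta'\to-\infty$, which is impossible. So $\eta\to0$ and $\Phi(\eta)/\eta\to1+p$. In either case an eventual sign leads to a contradiction.
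\end{proof}

\begin{proposition}\label{blowup}
Let $p\ge1$, and let $u$ solve \eqref{pde} and quench at $T<\infty$. Suppose that $n=1$, or that $2\le n<n_*(p)$ and $u$ is radial in a ball. Then $u_t$ is unbounded on $\Omega\times[T/2,T)$.
\end{proposition}

\begin{proof}
Write $\Omega=\{|x|<R\}$, and suppose that $|u_t|\le M$ for $t\geq T/2$. Then $u$ extends continuously to $\overline\Omega\times\{T\}$.

\emph{Case 1: $n=1$, or $u(0,T)>0$.} If $n=1$, let $r$ denote the signed coordinate and read $r^{n-1}$ as $1$. Let $r_1(t)$ be a point where $u(\cdot,t)$ attains its minimum $m(t)$. If $n\ge2$, then $r_1\ge c$ for $t$ near $T$. Fix $h\in(0,1/2)$ with $h^{-p}\ge2M$, and let $r_2(t)>r_1(t)$ be the first point where $u=h$. By continuity, $r_2\le R-c$.

On $[r_1,r_2]$ the flux $J=r^{n-1}u_r$ satisfies $J_r\ge\frac12r^{n-1}u^{-p}$ and $J(r_1)=0$. Therefore $(J^2)_r\ge cu^{-p}u_r$, and since $p\geq1$,
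\[
J(r_2)^2\ge c\int_{m(t)}^h\frac{dz}{z^p}\to\infty\qquad\text{as }t\to T.
\]
Because $J_r\ge-C$ everywhere, $u_r\to\infty$ uniformly on $[r_2,R]$. This contradicts $0<u\le1$.

\emph{Case 2: $n\ge2$ and $u(0,T)=0$.} Put $\ell=u(0,t)^{1/\alpha}$. The radial function $v(x)=\ell^{-\alpha}u(\ell x,t)$ satisfies $v(0)=1$ and $\Delta v=v^{-p}+O(\ell^{2-\alpha})$. As $t\to T$, it converges locally uniformly to $V$. By Lemma \ref{osc}, the number of zeros of $u(\cdot,t)-U$ in $(0,R)$ tends to infinity.

On each compact time interval, however, $u-U$ is positive near $r=0$ and constant at $r=R$. In between, it solves a linear parabolic equation with bounded coefficients. By Sturm's theorem its number of zeros is finite and nonincreasing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{thm sphere} and \ref{thm point} provide the examples, and Proposition \ref{blowup} excludes all remaining cases.
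\end{proof}

\end{document}
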